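\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ca}{2^{\nn}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbf{\Pi}}
\newcommand{\SG}{\mathbf{\Sigma}}
\newcommand{\DL}{\mathbf{\Delta}}

\begin{document}

\title[Classical properties beyond the second projective level]
{On classical properties of Banach spaces beyond the second projective level}
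\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the descriptive complexity of four properties of separable Banach spaces, each
asserting that a sequential condition on an operator forces weak compactness. We prove
that Grothendieck's reciprocal Dunford--Pettis property and Dieudonn\'e property are
$\PP^1_3$-complete, while Pe\l czy\'nski's property (V) is $\PP^1_2$-complete. The proof
yields an explicit separable space which has the two properties of Grothendieck if and only
if every real is constructible. We also show that the class of sequentially Right spaces is
$\PP^1_4$-complete, provided that all $\DL^1_2$ sets are Lebesgue measurable.
\end{abstract}

\maketitle


\section{Introduction}

An operator $U:X\to Y$ is \textit{completely continuous} if it takes weakly null sequences
to norm null sequences. It is \textit{weakly completely continuous} if it takes weakly Cauchy
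sequences to weakly convergent ones. (Our Banach spaces are real, and operators are bounded
and linear.) A. Grothendieck \cite{Gr} proved that on a $C(K)$ space either condition is
equivalent to weak compactness, and from this theorem he extracted three properties of general
Banach spaces. The first is the Dunford--Pettis property, which requires weakly compact
operators to be completely continuous. The other two, and their later variants, concern
implications in the opposite direction.

To describe them, call a sequence $(x_k)$ in $X$ \textit{wuC} if $\sum_k|x^*(x_k)|<\infty$
for every $x^*\in X^*$. Call it \textit{Right null} if it tends to zero uniformly on each
weakly compact subset of $X^*$. An operator is \textit{unconditionally converging} if it
takes wuC sequences to norm null sequences, and \textit{pseudo weakly compact} if it takes
Right null sequences to norm null sequences.
\begin{defn}[\cite{Gr,Pe,PVWY}] \label{d:prop}
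A Banach space $X$
\begin{enumerate}
\item[(1)] has the \emph{reciprocal Dunford--Pettis property} \emph{(RDP)} if every completely
continuous operator on $X$ is weakly compact;
\item[(2)] has the \emph{Dieudonn\'e property} \emph{(D)} if every weakly completely continuous
operator on $X$ is weakly compact;
\item[(3)] has \emph{property (V)} if every unconditionally converging operator on $X$ is
weakly compact;
\item[(4)] is \emph{sequentially Right} \emph{(SR)} if every pseudo weakly compact operator on
$X$ is weakly compact.
\end{enumerate}
\end{defn}
Property (V) implies both (D) and (SR), and each of these implies (RDP). See \cite{Ka}
for a comparison of the four notions.

The problem of locating the classical properties of separable Banach spaces in the projective
hierarchy goes back to B. Bossard \cite{Bo}. He showed that reflexivity, separability of the
dual and non-containment of $\ell_1$ are complete co-analytic. By a recent theorem of
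R. J. Smith the same is true of the approximation property (see \cite{BB}). B. M. Braga
\cite{Br} proved that the Schur and Dunford--Pettis properties are not Borel, and O. Kurka
\cite{Ku} then showed that both are $\PP^1_2$-complete.

Kurka's theorem is the closest predecessor of the present work. It settles the problem for
the first of Grothendieck's three properties and leaves it open for the other two. To our
knowledge, no classical property of Banach spaces has been shown to lie beyond the second
level. (Elsewhere in analysis, complete projective sets above the first level were found by
H. Becker \cite{Be}; see also \cite[\S 37]{Ke}.) The second level is a real threshold, since
it is the range of Shoenfield's absoluteness theorem. For instance, whether a given separable
space has the Dunford--Pettis property cannot be changed by forcing.

Our first result solves the problem for the two remaining properties of Grothendieck, and also
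for property (V). Complexity is measured in the standard Borel space $\SB$ of separable Banach
spaces (see \S 2.2).
\begin{thm} \label{t:main}
The following hold.
\begin{enumerate}
\item[(i)] The class of separable Banach spaces with the reciprocal Dunford--Pettis property
is $\PP^1_3$-complete, and so is the class of those with the Dieudonn\'e property.
\item[(ii)] The class of separable Banach spaces with property \emph{(V)} is $\PP^1_2$-complete.
\end{enumerate}
\end{thm}
By a theorem of E. Odell (see \cite{Ro}), all completely continuous operators on $X$ are
\textit{compact} exactly when $X$ does not contain $\ell_1$. Part (i) of the next corollary
rules out a similar description for weak compactness.
\begin{cor} \label{c:main}
Let \emph{(P)} be either \emph{(RDP)} or \emph{(D)}.
\begin{enumerate}
\item[(i)] There is no $\SG^1_2$ class $\ccc\subseteq\SB$ such that a separable space has
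\emph{(P)} if and only if none of its quotients is isomorphic to a member of $\ccc$. The same
holds with subspaces, or complemented subspaces, in place of quotients.
\item[(ii)] There is an explicit countable normed space over $\qq$, the same in every transitive
model of \emph{ZFC}, whose completion $\mathfrak{X}$ has \emph{(P)} if and only if every real is
constructible. In particular, the statement that $\mathfrak{X}$ has \emph{(P)} is independent
of \emph{ZFC}.
\end{enumerate}
\end{cor}
Our second result goes one level higher.
\begin{thm} \label{t:sr}
The class of separable sequentially Right spaces is $\PP^1_4$ and $\PP^1_3$-hard. If every
$\DL^1_2$ set of reals is Lebesgue measurable, then this class is $\PP^1_4$-complete.
\end{thm}
The measurability hypothesis follows from Martin's Axiom with $2^{\aleph_0}>\aleph_1$, and also
from the existence of a measurable cardinal (see \cite{Je}). Hence the bound $\PP^1_4$ cannot be
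improved in ZFC. We do not know whether the hypothesis can be removed. It is not used anywhere
else in the paper.

All lower bounds come from a single construction. It combines a space of James tree type
\cite{Ja}, which reduces questions of weak compactness to individual branches, with a space of
functions having jumps at the dyadic rationals. The use of tree spaces to express quantifiers
follows \cite{Bo,Ku}, and the norm estimate that we need is adapted from K. Beanland and
P. Dodos \cite{BD}. Functions with jumps were used by F. Cabello S\'anchez, J. M. F. Castillo,
N. J. Kalton and D. T. Yost \cite{CCKY} to build a twisted sum of $C[0,1]$ and $c_0$ with a
strictly singular quotient map. We modify such a twisted sum so that the obstruction to lifting
weakly null sequences can be cancelled, but only by choosing a branch in a prescribed
projective set.

Notation and quoted results are collected in \S 2, and the upper bounds are computed in \S 3.
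The tree spaces are treated in \S 4 and the main construction in \S 5. We prove Theorem
\ref{t:main} and Corollary \ref{c:main} in \S 6, and Theorem \ref{t:sr} in \S 7.


\section{Background material}

We write $\nn=\{1,2,\dots\}$ and we follow \cite{Ke} for descriptive set theory. The notation
$I_1<I_2<\dots$ always refers to successive non-empty finite intervals of $\nn$. Measures are
finite and positive unless they are called signed.

\subsection{Trees}

By a \textit{tree} we mean a set $\Gamma=\bigcup_{n\geq1}\Gamma_n$, where
$\Gamma_n=\Lambda_1\times\dots\times\Lambda_n$ and the sets $\Lambda_i$ are finite and non-empty.
It is ordered by proper extension $\sqsubset$, and $|\gamma|$ is the length of a node $\gamma$.
The set of \textit{branches} is $[\Gamma]=\prod_i\Lambda_i$. For $I\subseteq\nn$ and
$F\subseteq[\Gamma]$ put
\[ \Gamma_I=\bigcup_{n\in I}\Gamma_n, \qquad F|n=\{\omega|n:\omega\in F\}, \qquad
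\widehat F=\bigcup_n F|n . \]
For a branch $\omega$ put $\widehat\omega=\{\omega|n:n\in\nn\}$. The set $\Gamma\cup[\Gamma]$
has a natural compact metrizable topology, in which every node is isolated and the set of its
extensions is clopen. If $(\mu_k)$ is a bounded sequence of measures, $\mu_k$ is carried by
$\Gamma_{I_k}$ and $I_1<I_2<\dots$, then a subsequence of $(\mu_k)$ converges weak* to a
measure carried by $[\Gamma]$.

Two trees will be fixed. The first is the dyadic tree $\ddd$, with $[\ddd]=\ca$. The second is
the tree $\ttt$ of all pairs $(s,t)$ of nodes of $\ddd$ of equal length, with
$[\ttt]=\ca\times\ca$.

\subsection{Projective classes of Banach spaces}

The set $\SB$ of closed subspaces of $C(\ca)$ is a standard Borel space for the $\sigma$-algebra
generated by the sets $\{X:X\cap O\neq\varnothing\}$ with $O$ open \cite{Bo}. A class
$\ccc\subseteq\SB$ is \textit{$\PP^1_n$-hard} if every $\PP^1_n$ subset of $\ca$ is the preimage
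of $\ccc$ under a Borel map. It is \textit{$\PP^1_n$-complete} if it is also $\PP^1_n$, and in
that case it is not $\SG^1_n$. Let $\mathcal K$ be the space of non-empty compact subsets of $\ca$.
\begin{fact} \label{f:hard}
Let $\ccc\subseteq\SB$ and $n\in\nn$. Suppose that for every $\SG^1_n$ set $G\subseteq\ca$ there
is a Borel map $\mathcal K\ni K\mapsto X_K\in\SB$ such that $X_K\in\ccc$ if and only if
$K\subseteq G$. Then $\ccc$ is $\PP^1_{n+1}$-hard.
\end{fact}
\begin{proof}
Every $\PP^1_{n+1}$ subset of $\ca$ has the form $\{a:\{a\}\times\ca\subseteq G\}$, where
$G\subseteq\ca\times\ca$ is $\SG^1_n$. Identify $\ca\times\ca$ with $\ca$ and compose with the
continuous map $a\mapsto\{a\}\times\ca$.
\end{proof}

\subsection{Sequences and operators}

A sequence $(x_k)$ is wuC if and only if the finite sums $\sum a_kx_k$ with $|a_k|\leq1$ are
uniformly bounded. Weakly compact subsets of $\ell_1$ are norm compact, so wuC sequences are
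Right null. Right null sequences are weakly null, and operators preserve each of the three kinds
of sequences. Consequently, pseudo weakly compact operators are unconditionally converging.
By the Orlicz--Pettis theorem, so are weakly completely continuous operators.

We shall use the following known results.
\begin{fact} \label{f:known}
Let $L$ be a compact Hausdorff space.
\begin{enumerate}
\item[(i)] \emph{(\cite{Gr,Pe})} Every weakly null sequence in $C(L)$ is Right null, and $C(L)$
has property \emph{(V)}.
\item[(ii)] \emph{(\cite{CKSS})} If $E$ has Pe\l czy\'nski's property \emph{(u)} and does not
contain $\ell_1$, then $C(L,E)$ has property \emph{(V)}. This applies to every space $E$ with a
shrinking unconditional basis.
\end{enumerate}
\end{fact}


\section{Upper bounds}

\begin{lem} \label{l:upper}
In $\SB$, property \emph{(V)} is $\PP^1_2$, properties \emph{(RDP)} and \emph{(D)} are
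$\PP^1_3$, and property \emph{(SR)} is $\PP^1_4$.
\end{lem}
\begin{proof}
None of the classes of operators in Definition \ref{d:prop} is affected by replacing the target
with the closure of the range, or by embedding the target into a larger space. So we need only
consider operators $U:X\to C(\ca)$ of norm at most one. Fix Borel maps $d_i:\SB\to C(\ca)$ such
that $(d_i(X))$ is dense in $X$, and code $U$ by $\big(X,(Ud_i(X))_i\big)$. The codes form a Borel
set, and $Ux$ is a Borel function of the code and of $x\in X$.

For a sequence in $C(\ca)$, being wuC is a Borel condition. Being weakly null and being weakly
Cauchy are $\PP^1_1$ conditions, since they amount to boundedness together with a pointwise
condition. By Grothendieck's criterion, a bounded set $B\subseteq C(\ca)$ is relatively weakly
compact if and only if
\[ \lim_j\lim_k y_k(t_j)=\lim_k\lim_j y_k(t_j) \]
for all sequences $(y_k)$ in $B$ and $(t_j)$ in $\ca$ for which both sides exist. Hence weak
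compactness of an operator is $\PP^1_1$. So is weak convergence of a sequence, because it means
that the sequence is weakly Cauchy and relatively weakly compact. Finally, a sequence $(x_k)$ in
$X$ is Right null if and only if $\|Ux_k\|\to0$ for every weakly compact $U:X\to C(\ca)$, by the
theorems of Gantmacher and Krein. This is a $\PP^1_2$ condition on $\big(X,(x_k)\big)$.

Quantifying over sequences, we find that the unconditionally converging operators form a
$\PP^1_1$ set. The completely continuous and the weakly completely continuous operators form
$\PP^1_2$ sets, and the pseudo weakly compact operators form a $\PP^1_3$ set. It remains to note
that if $\mathcal A$ is a $\PP^1_n$ set of operators, then the condition ``every operator on $X$
is either outside $\mathcal A$ or weakly compact'' is $\PP^1_{n+1}$.
\end{proof}


\section{Adequate families and the spaces $Z_\nnn$}

Throughout this section $\Gamma$ is a tree. A family of subsets of $\Gamma$ is
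\textit{hereditary} if it is closed under taking subsets. Following M. Talagrand \cite{Ta}, we
call it \textit{adequate} if it is hereditary, contains the singletons and is closed in $2^\Gamma$.

\subsection{Coding analytic sets}

\begin{defn} \label{d:exh}
Let $\nnn$ be a hereditary family of subsets of $\Gamma$.
\begin{enumerate}
\item[(1)] A compact set $F\subseteq[\Gamma]$ is \emph{$\nnn$-admissible} if there is a sequence
$(l_k)$ in $\nn$ such that $\bigcup_kF|n_k\in\nnn$ whenever $n_1<n_2<\dots$ and $n_k\geq l_k$
for all $k$.
\item[(2)] The family $\nnn$ \emph{exhausts} an analytic set $A\subseteq[\Gamma]$ if for every
measure $\mu$ on $[\Gamma]$ and every $\ee>0$ there is an $\nnn$-admissible set $F$ with
$\mu(A\setminus F)<\ee$.
\end{enumerate}
\end{defn}
\begin{lem} \label{l:code}
For every analytic set $A\subseteq[\Gamma]$ there is an adequate family $\nnn$ such that
\begin{enumerate}
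\item[(i)] $\nnn$ contains all antichains,
\item[(ii)] $N\cap\widehat\omega$ is finite whenever $N\in\nnn$ and $\omega\in[\Gamma]\setminus A$,
\item[(iii)] $\nnn$ exhausts $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a set $R$ of pairs of finite sequences of equal length, closed under initial segments,
such that
\begin{equation} \label{e:R}
\omega\in A\ \Leftrightarrow\ \exists d\in\nn^\nn\ \forall j\in\nn\ \ (\omega|j,d|j)\in R .
\end{equation}
A \textit{label} for $\gamma\in\Gamma_n$ is either the empty sequence, or a sequence
$e\in\{1,\dots,n\}^j$ with $1\leq j\leq n$ and $(\gamma|j,e)\in R$. Let $\nnn$ consist of the sets
$N\subseteq\Gamma$ whose nodes can be given labels $e_\gamma$ in such a way that
$e_\gamma\sqsubset e_{\gamma'}$ whenever $\gamma,\gamma'\in N$ and $\gamma\sqsubset\gamma'$.

This family is hereditary, and the empty label shows that (i) holds. Each node has finitely many
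labels. By compactness, a set belongs to $\nnn$ as soon as all of its finite subsets do, so
$\nnn$ is closed. If $N\in\nnn$ and $N\cap\widehat\omega$ is infinite, then the union of the
labels along $\omega$ is a witness in (\ref{e:R}). This proves (ii).

Let $\mu$ and $\ee$ be given. The Jankov--von Neumann theorem \cite[18.1]{Ke} selects witnesses in
(\ref{e:R}) in a universally measurable way. By Lusin's theorem there are a compact set
$F\subseteq A$ with $\mu(A\setminus F)<\ee$ and a continuous map $d:F\to\nn^\nn$ such that
$d(\omega)$ is a witness for $\omega$. Take $l_k\geq k$ so large that, for $\omega\in F$, the
sequence $d(\omega)|k$ is determined by $\omega|l_k$ and has entries at most $l_k$. If
$n_1<n_2<\dots$ and $n_k\geq l_k$, give the node $\omega|n_k$ the label $d(\omega)|k$. This shows
that $\bigcup_kF|n_k\in\nnn$, and (iii) follows.
\end{proof}
Measures on the nodes need not concentrate on $\widehat F$ even when their limit concentrates
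on $F$. The next lemma locates the remaining mass.
\begin{lem} \label{l:split}
Let $I_1<I_2<\dots$ and let $\mu_k$ be measures carried by $\Gamma_{I_k}$ which converge weak*
to $\mu$. Let $F\subseteq[\Gamma]$ be compact with $\mu([\Gamma]\setminus F)<\ee$. Then, after
passing to a subsequence, there are sets $B_k\subseteq\Gamma_{I_k}\setminus\widehat F$ such that
nodes from different $B_k$ are incomparable and
\[ \mu_k\big(\Gamma\setminus(\widehat F\cup B_k)\big)<\ee \quad\text{for all } k. \]
\end{lem}
\begin{proof}
Let $O_p$ be the set of points of $\Gamma\cup[\Gamma]$ which extend or equal a node of
$\Gamma_p\setminus\widehat F$. It is clopen and disjoint from $F$, so $\mu_k(O_p)<\ee$ for large
$k$. Passing to a subsequence, we find $p_k\in\nn$ with $p_k\leq\min I_k$,
$\max I_k\leq p_{k+1}$ and $\mu_k(O_{p_k})<\ee$. Put
$B_k=\Gamma_{I_k}\setminus(\widehat F\cup O_{p_k})$. If $\gamma\in B_k$, then
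$\gamma|n\in\widehat F$ for all $n\leq p_k$. Thus $\gamma$ extends no node of $B_j$ for $j<k$.
\end{proof}
The conclusion clearly persists for further subsequences.

\subsection{The spaces $Z_\nnn$}

Let $\nnn$ be adequate and write $|\xi|(N)=\sum_{\gamma\in N}|\xi(\gamma)|$. Let $J_\nnn$ be the
completion of $c_{00}(\Gamma)$ under the norm
\[ \|\xi\|=\sup\Big\{\Big(\sum_{i=1}^r|\xi|(N_i)^2\Big)^{1/2}:
N_1,\dots,N_r\in\nnn\text{ are pairwise disjoint}\Big\}. \]
The unit vectors, which we denote by $z^*_\gamma$, form a normalized $1$-unconditional basis.
Since $\nnn$ is hereditary, disjointly supported vectors satisfy
$\|\xi+\xi'\|^2\geq\|\xi\|^2+\|\xi'\|^2$. So the basis is boundedly complete. Therefore
$J_\nnn=Z_\nnn^*$, where $Z_\nnn$ is the closed span of the biorthogonal functionals $z_\gamma$,
and $(z_\gamma)$ is a shrinking $1$-unconditional basis of $Z_\nnn$. The inequality
$|\xi|(N)\leq\|\xi\|$ gives
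\begin{equation} \label{e:c0}
\Big\|\sum_{\gamma\in N}a_\gamma z_\gamma\Big\|=\max_{\gamma\in N}|a_\gamma|
\quad\text{for every finite non-empty } N\in\nnn .
\end{equation}
The estimate in the following proof is adapted from \cite[\S 6.2]{BD}.
\begin{lem} \label{l:null}
Let $(\xi_k)$ be a bounded sequence in $J_\nnn$ such that $|\xi_k|(N)\to0$ for every
$N\in\nnn$. Then $(\xi_k)$ is weakly null.
\end{lem}
\begin{proof}
The hypothesis passes to subsequences, so it suffices to show that $0$ is in the closed convex hull
of the sequence. The sequence is coordinatewise null. By a gliding hump argument we may assume that
the $\xi_k$ have finite disjoint supports and norm at most one.

The functions $N\mapsto|\xi_k|(N)$ are continuous on the compact space $\nnn$, uniformly bounded
and pointwise null. Hence they are weakly null in $C(\nnn)$. By Mazur's theorem we can choose
successive convex combinations $\zeta_j$ of the $\xi_k$ such that
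\[ \sup_{N\in\nnn}|\zeta_j|(N)\leq 2^{-j}m_{j-1}^{-1/2}, \quad\text{where}\quad
m_j=1+\sum_{i\leq j}|\supp(\zeta_i)|. \]
Let $\zeta=\zeta_1+\dots+\zeta_p$ and let $N_1,\dots,N_r\in\nnn$ be pairwise disjoint. Let $S_j$ be
the set of those $i$ for which $\zeta_j$ is the first of $\zeta_1,\dots,\zeta_p$ whose support meets
$N_i$. Then $|S_j|\leq m_j$, and for $i\in S_j$ we have
$|\zeta|(N_i)\leq|\zeta_j|(N_i)+m_j^{-1/2}$. Therefore
\[ \Big(\sum_{i\in S_j}|\zeta|(N_i)^2\Big)^{1/2}\leq\|\zeta_j\|+1\leq2 . \]
Summing the squares over $j$ we get $\|\zeta/p\|\leq2/\sqrt p$, and $p$ is arbitrary.
\end{proof}


\section{The spaces $X_K$}

After some facts on functions with jumps (\S 5.1) we define the spaces (\S 5.2). We then give a
criterion for them to have the properties in Definition \ref{d:prop} (\S 5.3) and a criterion for
them to fail these properties (\S 5.4).

\subsection{Functions with dyadic jumps}

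Let $P_n$ be the set of odd multiples of $2^{-n}$ in $(0,1)$, let $\lambda_n$ be the uniform
probability on $P_n$, and let $P=\bigcup_nP_n$. For a Banach space $E$, let $\reg(E)$ be the space
of right continuous functions $f:[0,1]\to E$ which have left limits and are continuous at all points
outside $P$. It carries the supremum norm. The formula $\partial f(q)=f(q)-f(q-)$ defines an operator
$\partial:\reg(E)\to c_0(P,E)$ whose kernel is $C([0,1],E)$.

Call $S\subseteq P$ \textit{sparse} if for each $q\in S$ there is $\ell_q\in(0,1-q]$ with
$(q,q+\ell_q)\cap S=\varnothing$. The intervals $[q,q+\ell_q)$ are then pairwise disjoint. Let
$\theta_q(r)=1-(r-q)/\ell_q$ on $[q,q+\ell_q)$, and let $\theta_q=0$ elsewhere. For
$y\in c_0(P,E)$ supported in $S$ put
\begin{equation} \label{e:lift}
L_Sy=\sum_{q\in S}\theta_q\,y(q).
\end{equation}
The map $L_S$ is a linear isometry into $\reg(E)$, and $\partial L_Sy=y$. Finite sets are sparse.
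It follows that $\partial$ is onto, and hence that $\reg(E)$ is separable when $E$ is.
\begin{lem} \label{l:jump}
The following hold.
\begin{enumerate}
\item[(i)] There is a sparse set $S_0$ with $\lambda_n(S_0)\geq1/2$ for every $n$.
\item[(ii)] Let $(\nu_k)$ be a bounded sequence of measures carried by pairwise disjoint finite
subsets of $P$, and let $\ee>0$. Then there is a sparse set $S$ with $\nu_k(P\setminus S)<\ee$ for
infinitely many $k$.
\item[(iii)] If $(f_k)$ is a pointwise null sequence in $\reg(\rr)$ and $n_k\to\infty$, then
$\min\{|\partial f_k(q)|:q\in P_{n_k}\}\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Remove from $P$ all intervals $(p,p+4^{-m})$ with $m\in\nn$ and $p\in P_m$. What remains is
sparse. Such an interval has $\lambda_n$-measure $0$ if $n\leq2m$, and $4^{-m}$ otherwise. So the
removed set has $\lambda_n$-measure at most $\sum_m2^{m-1}4^{-m}=1/2$.

(ii) Let $F_k$ be the given finite sets. Passing to a subsequence, assume that $\nu_k\to\nu$ weak* on
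$[0,1]$ and that $\sum_k\nu(F_k)<\ee$. Choose closed neighborhoods $O_k$ of $F_k$ with
$\sum_k\nu(O_k)<\ee$. We have $\limsup_k\nu_k(O)\leq\nu(O)$ for closed $O$. So, passing to a further
subsequence, we may assume that $\nu_k(\bigcup_{j<k}O_j)<\ee$ for all $k$. Put
$S=\bigcup_k(F_k\setminus\bigcup_{j<k}O_j)$. Each $O_k$ meets $S$ in a finite set, so $S$ is sparse.

(iii) Fix $\ee>0$. The $f_k$ are continuous on the Polish space $(0,1)\setminus P$. By Baire's theorem
there are a non-empty open interval $O$ and $k_0$ such that $|f_k|\leq\ee$ on $O\setminus P$ for all
$k\geq k_0$. Taking one-sided limits, we get $|\partial f_k|\leq2\ee$ on $O\cap P$ for these $k$.
Finally, $P_{n_k}$ meets $O$ for large $k$.
\end{proof}

\subsection{Definitions and first properties}

For the rest of \S 5 we fix
\begin{enumerate}
\item[(a)] a separable Banach space $E$ such that $C([0,1],E)$ has property (V), and
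\item[(b)] a family $(u_\tau)_{\tau\in\ttt}$ in the unit ball of $E$.
\end{enumerate}

Let $Z$ be the space of \S 4.2 associated with the adequate family of all chains of $\ddd$. For
$K\in\mathcal K$ let $Z_K$ be the closed span of $\{z_s:s\in\widehat K\}$. We identify $Z_K^*$ with
the subspace of $Z^*$ consisting of the vectors supported in $\widehat K$.

Let $H_n$ be the space of functions on $P_n$ with mean zero, under the supremum norm, and put
\[ W_n=\Big(\sum_{\tau\in\ttt_n}\oplus H_n\Big)_{\ell_1}, \qquad
W=\Big(\sum_{n\in\nn}\oplus W_n\Big)_{c_0}. \]
Thus an element of $W$ is a family $w=(w_\tau)_{\tau\in\ttt}$ with $w_\tau\in H_{|\tau|}$. For
$s\in\ddd$ let $\chi_s\in C(\ca)$ be the indicator of the set of branches through $s$. For
$\tau=(s,t)\in\ttt$ put $\chi_\tau=\chi_s$.
\begin{defn} \label{d:X}
For $K\in\mathcal K$, let $X_K$ be the space of all
\[ (z,w,f,g)\in Z_K\oplus_\infty W\oplus_\infty\reg\big(C(\ca)\big)\oplus_\infty\reg(E) \]
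such that, for every $n\in\nn$ and every $q\in P_n$,
\begin{align}
\partial f(q)&=\sum_{s\in\ddd_n}z^*_s(z)\,\chi_s+\sum_{\tau\in\ttt_n}w_\tau(q)\,\chi_\tau,
\label{e:f}\\
\partial g(q)&=\sum_{\tau\in\ttt_n}w_\tau(q)\,u_\tau . \label{e:g}
\end{align}
\end{defn}
The right-hand sides define operators from $Z\oplus W$ into $c_0(P,C(\ca))$ and $c_0(P,E)$. Hence
$X_K$ is a separable Banach space. Since $\partial$ is onto, the first two coordinates map $X_K$ onto
$Z_K\oplus W$. The kernel of this map is
\[ X_0=C\big([0,1],C(\ca)\big)\oplus C([0,1],E), \]
which has property (V). We write $\pi:X_K\to Z_K$ for the first coordinate.

Fix an isometric embedding of $X_{\ca}$ into $C(\ca)$. Every $X_K$ then becomes an element of $\SB$.
\begin{fact} \label{f:borel}
The map $\mathcal K\ni K\mapsto X_K\in\SB$ is Borel.
\end{fact}
\begin{proof}
Let $O\subseteq X_{\ca}$ be open. Then $\pi(O)$ is open in $Z$. So $X_K=\pi^{-1}(Z_K)$ meets $O$ if
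and only if some finitely supported vector of $\pi(O)$ has its support in $\widehat K$. This is an
open condition on $K$.
\end{proof}
\begin{fact} \label{f:dual}
Every $x^*\in X_K^*$ can be written as
\begin{equation} \label{e:dual}
x^*(z,w,f,g)=\xi(z)+\zeta(w)+\psi(f,g),
\end{equation}
where $\xi\in Z_K^*$ and $\zeta\in W^*$ are bounded linear functions of $x^*$, and
$\psi\in\big(\reg(C(\ca))\oplus\reg(E)\big)^*$ is a bounded linear function of $x^*|_{X_0}$.
Consequently, a sequence in $X_K$ is Right null whenever its four coordinate sequences are.
\end{fact}
\begin{proof}
Let $Q_nf$ be the continuous piecewise affine function which interpolates $f$ at the multiples of
$2^{-n}$. Then $\|Q_nf\|\leq\|f\|$, and $Q_nf\to f$ when $f$ is continuous. Fix a free ultrafilter
$\mathcal U$ on $\nn$ and put $\psi(f,g)=\lim_{\mathcal U}x^*(0,0,Q_nf,Q_ng)$. The functional
$x^*-\psi$ on $X_K$ vanishes on $X_0$, so it factors through $Z_K\oplus W$. This gives
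(\ref{e:dual}). For the last assertion, note that if $x^*$ ranges over a weakly compact set, then so
do $\xi$, $\zeta$ and $\psi$.
\end{proof}

\subsection{A criterion for (V), (SR) and (D)}

We first show that a failure of weak compactness can be seen on a single branch.
\begin{lem} \label{l:branch}
Let $Y$ be separable and let $U:X_K\to Y$ be unconditionally converging and not weakly compact. Then
there are $b\in K$, $\delta>0$, weak* null sequences $(y_k^*)$ in $Y^*$ and $(\xi_k)$ in $Z_K^*$, and a
weakly null sequence $(\eta_k)$ in $X_K^*$ such that, for all $k$,
\[ U^*y_k^*=\pi^*\xi_k+\eta_k \quad\text{and}\quad |\xi_k|(\widehat b)\geq\delta . \]
\end{lem}
\begin{proof}
The adjoint $U^*$ is not weakly compact. So there is a bounded sequence $(y_k^*)$ such that
$(U^*y_k^*)$ has no weakly convergent subsequence. Passing to a subsequence and subtracting its weak*
limit, we may assume that $(y_k^*)$ is weak* null. Let $\xi_k,\zeta_k,\psi_k$ be the components of
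$U^*y_k^*$ in (\ref{e:dual}). Since $X_0$ has property (V), the operator $U|_{X_0}$ is weakly compact.
Hence we may assume that $(\psi_k)$ converges weakly.
\begin{claim} \label{c:compact}
The set $\{\zeta_k:k\in\nn\}$ is relatively norm compact.
\end{claim}
\begin{proof}[Proof of Claim \ref{c:compact}]
Suppose not. The space $W^*$ is the $\ell_1$-sum of the finite-dimensional spaces $W_n^*$. So, along a
subsequence, there are $\alpha>0$ and $I_1<I_2<\dots$ such that
\[ \sum_{n\in I_k}\alpha_n\geq\alpha, \quad\text{where } \alpha_n=\|\zeta_k|_{W_n}\|
\text{ for } n\in I_k . \]
For $n\in I_k$ pick $\tau_n\in\ttt_n$ such that the restriction of $\zeta_k$ to the copy of $H_n$
indexed by $\tau_n$ has norm $\alpha_n$. Represent this restriction by a signed measure $\sigma_n$ on
$P_n$ of total variation $\alpha_n$. Choose $h_n\in H_n$ with $\|h_n\|\leq1$ and
$\sigma_n(h_n)=\alpha_n$.

Apply Lemma \ref{l:jump}(ii) to the measures $\nu_k=\sum_{n\in I_k}(|\sigma_n|+\alpha_n\lambda_n)$.
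Passing to a subsequence, we obtain a sparse set $S$ with $\nu_k(P\setminus S)<\alpha/4$ for all $k$.
Let $m_n$ be the mean of $h_n$ over $S\cap P_n$, with $m_n=0$ if this set is empty. We have
\[ |m_n|\leq2\lambda_n(P\setminus S). \]
Indeed, this is trivial if $\lambda_n(S)<1/2$, and otherwise it follows from
$\int h_n\,d\lambda_n=0$. The function $h_n'=(h_n-m_n)\one_S$ belongs to $H_n$, has norm at most $2$,
and satisfies
\[ \sigma_n(h_n')\geq\alpha_n-|\sigma_n|(P\setminus S)-2\alpha_n\lambda_n(P\setminus S). \]
Let $w^k\in W$ have coordinate $h_n'$ at $\tau_n$ for $n\in I_k$, and zero elsewhere. Then $(w^k)$ is
wuC and
\begin{equation} \label{e:big}
\zeta_k(w^k)\geq\alpha-2\nu_k(P\setminus S)\geq\alpha/2 .
\end{equation}

For $z=0$ and $w=w^k$, the right-hand sides of (\ref{e:f}) and (\ref{e:g}) are supported in $S$.
Applying $L_S$ to them we get vectors $x_k=(0,w^k,f_k,g_k)\in X_K$. The same bounded linear maps are
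used for all $k$, so $(x_k)$ is wuC. Hence $\|Ux_k\|\to0$. Also $\psi_k(f_k,g_k)\to0$, because wuC
sequences are Right null. Thus $\zeta_k(w^k)=y_k^*(Ux_k)-\psi_k(f_k,g_k)\to0$, which contradicts
(\ref{e:big}).
\end{proof}
By the claim we may assume that $\eta_k=U^*y_k^*-\pi^*\xi_k$ converges weakly to some $\eta$. Then
$\pi^*\xi_k\to-\eta$ weak*. Since $\pi$ is onto, $(\xi_k)$ converges weak* to some $\xi$ with
$\pi^*\xi=-\eta$. Replace $\xi_k$ by $\xi_k-\xi$ and $\eta_k$ by $\eta_k-\eta$.

The sequence $(\xi_k)$ is not weakly null, because $(U^*y_k^*)$ is not. By Lemma \ref{l:null} there is
a chain $N$ with $|\xi_k|(N)\not\to0$, and we may take $N\subseteq\widehat K$. As $K$ is closed,
$N\subseteq\widehat b$ for some $b\in K$. A last passage to a subsequence completes the proof.
\end{proof}
\begin{defn} \label{d:block}
Let $\beta\in[\ttt]$. A \emph{block sequence along $\beta$} is a sequence in $\reg(E)$ of the form
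\[ g_k=\sum_{n\in I_k}\varphi_n\,u_{\beta|n}, \]
where $I_1<I_2<\dots$, the functions $\varphi_n$ lie in the unit ball of $\reg(\rr)$, and
$\varphi_n\varphi_{n'}=0$ for distinct $n,n'$ in the same $I_k$.
\end{defn}
We consider three conditions on a branch $\beta\in[\ttt]$.
\begin{enumerate}
\item[(C1)] Every block sequence along $\beta$ has a wuC subsequence.
\item[(C2)] Every block sequence along $\beta$ is Right null.
\item[(C3)] For every function $v:P\to[-1,1]$ there is a weakly Cauchy sequence $(g_m)$ in $\reg(E)$
such that, for $q\in P_n$, we have $\partial g_m(q)=v(q)u_{\beta|n}$ if $n\leq m$ and
$\partial g_m(q)=0$ if $n>m$.
\end{enumerate}
\begin{lem} \label{l:pos}
Suppose that for every $b\in K$ there is $c\in\ca$ such that $(b,c)$ satisfies \emph{(C1)}. Then $X_K$
has \emph{(V)}. The same statement holds for \emph{(C2)} and \emph{(SR)}, and for \emph{(C3)} and
\emph{(D)}.
\end{lem}
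\begin{proof}
Suppose that $U:X_K\to Y$ witnesses the failure of the property in question, with $Y$ separable. In all
three cases $U$ is unconditionally converging, so Lemma \ref{l:branch} applies. With its notation, put
$\rho_k=\big(\xi_k(z_{b|n})\big)_n$. The sequence $(\rho_k)$ is bounded in $\ell_1$ and coordinatewise
null, and $\|\rho_k\|_1\geq\delta$. Let $\beta=(b,c)$ be given by the hypothesis.

With $S_0$ as in Lemma \ref{l:jump}(i), define $h_n=\lambda_n(S_0)^{-1}\one_{S_0}-1$ on $P_n$. Then
$h_n\in H_n$ and $\|h_n\|\leq1$. For $a\in c_0$ let $z(a)=\sum_na_nz_{b|n}$, which converges by
(\ref{e:c0}). Let $w(a)\in W$ have coordinate $a_nh_n$ at $\beta|n$ for each $n$, and zero elsewhere.
For this pair, the right-hand side of (\ref{e:f}) at $q\in P_n$ equals $a_n(1+h_n(q))\chi_{b|n}$, and so
it is supported in $S_0$. Let $f(a)$ be its image under $L_{S_0}$. Then $\Phi a=(z(a),w(a),f(a))$
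defines an operator on $c_0$. The vector $x=(\Phi a,g)$ lies in $X_K$ if and only if
\begin{equation} \label{e:need}
\partial g(q)=a_nh_n(q)\,u_{\beta|n}\quad\text{for all } n\in\nn \text{ and } q\in P_n,
\end{equation}
and in that case
\begin{equation} \label{e:pair}
y_k^*(Ux)=\langle\rho_k,a\rangle+\eta_k(x).
\end{equation}

\medskip
\noindent\textsc{Case 1:} \textit{The condition is \emph{(C1)} or \emph{(C2)}.} Passing to a subsequence,
choose $I_1<I_2<\dots$ and vectors $a^k$ in the unit ball of $c_0$, supported in $I_k$, with
$\langle\rho_k,a^k\rangle\geq\delta/2$. Solve (\ref{e:need}) for $a=a^k$ by applying (\ref{e:lift}) to the
finite set $\bigcup_{n\in I_k}P_n$. The solutions $g_k$ form a block sequence along $\beta$, with
$\varphi_n=a^k_n\sum_{q\in P_n}h_n(q)\theta_q$ for $n\in I_k$.

Put $x_k=(\Phi a^k,g_k)$ and note that $(\Phi a^k)$ is wuC. Under (C1), a further subsequence of $(x_k)$
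is wuC. Under (C2), the sequence $(x_k)$ is Right null by Fact \ref{f:dual}. In either situation
$\eta_k(x_k)\to0$, and the assumption on $U$ gives $\|Ux_k\|\to0$. By (\ref{e:pair}) we get
$\langle\rho_k,a^k\rangle\to0$, a contradiction.

\medskip
\noindent\textsc{Case 2:} \textit{The condition is \emph{(C3)}.} Here $U$ is weakly completely continuous.
Let $a$ be in the unit ball of $\ell_\infty$ and let $a^{(m)}$ be its truncation to the first $m$
coordinates. Apply (C3) to the function which equals $a_nh_n$ on $P_n$. We obtain a weakly Cauchy sequence
$x_m=(\Phi a^{(m)},g_m)$ in $X_K$. Let $x^{**}\in X_K^{**}$ be its weak* limit, and let $y\in Y$ be the
weak limit of $(Ux_m)$. Letting $m\to\infty$ in (\ref{e:pair}), we find that
\[ \langle\rho_k,a\rangle=y_k^*(y)-x^{**}(\eta_k), \]
and this tends to zero as $k\to\infty$. Thus $(\rho_k)$ is weakly null, which contradicts the Schur
property of $\ell_1$.
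\end{proof}

\subsection{A criterion for the failure of (RDP) and (SR)}

\begin{lem} \label{l:neg}
Let $\fff$ be a hereditary family of subsets of $\ttt$ which contains all antichains and exhausts
$\{b\}\times\ca$ for some $b\in K$.
\begin{enumerate}
\item[(i)] Suppose that for every $A\in\fff$ there is $\phi\in E^*$ with $\phi(u_\tau)=\one_A(\tau)$ for
all $\tau\in\ttt$. Then $X_K$ fails \emph{(RDP)}.
\item[(ii)] Suppose that for every $A\in\fff$ there is a weakly null sequence $(\phi_n)$ in $E^*$ with
$\phi_n(u_\tau)=\one_A(\tau)$ for all $n$ and all $\tau\in\ttt_n$. Then $X_K$ fails \emph{(SR)}.
\end{enumerate}
\end{lem}
\begin{proof}
Define $U:X_K\to c_0$ by $Ux=\big(z^*_{b|n}(\pi x)\big)_n$. By (\ref{e:c0}) this operator is onto, so it is
not weakly compact. Let $x_k=(z^k,w^k,f_k,g_k)$ be a sequence in the unit ball of $X_K$ which is weakly
null in case (i) and Right null in case (ii). It suffices to show that $\|Ux_k\|\to0$.

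Suppose otherwise. Since $(Ux_k)$ is weakly null, along a subsequence there are $\ee>0$ and
$n_1<n_2<\dots$ with
\[ |z^*_{b|n_k}(z^k)|\geq2\ee . \]
Let $\ttt^b=\{(s,t)\in\ttt:s\in\widehat b\}$. Let $\mu_k$ be the measure on $\ttt^b\cap\ttt_{n_k}$ which
gives mass $\|w^k_\tau\|$ to $\tau$. Its total mass is at most one. We may assume that $(\mu_k)$ converges
weak* to a measure $\mu$, which is then carried by $\{b\}\times\ca$. Choose an $\fff$-admissible set $F$,
with associated sequence $(l_k)$, such that $\mu([\ttt]\setminus F)<\ee$. Apply Lemma \ref{l:split} with
$I_k=\{n_k\}$, and pass to a further subsequence so that $n_k\geq l_k$. The sets
\[ A_1=\ttt^b\cap\bigcup_kF|n_k \quad\text{and}\quad A_2=\ttt^b\cap\bigcup_kB_k \]
are disjoint. Both belong to $\fff$, the second because it is an antichain. Their union $A$ satisfies
$\mu_k(\ttt\setminus A)<\ee$ for all $k$.

Adding the functionals provided for $A_1$ and $A_2$, we get $\phi^k\in E^*$ with
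$\phi^k(u_\tau)=\one_A(\tau)$ for $\tau\in\ttt_{n_k}$. The sequence $(\phi^k)$ is constant in case (i) and
weakly null in case (ii). Define $e_k\in\reg(\rr)$ by
\[ e_k(r)=f_k(r)(b)-\phi^k\big(g_k(r)\big). \]
For each $r\in[0,1]$, the sequence $(g_k(r))$ is weakly null in case (i) and Right null in case (ii). So
in both cases $(e_k)$ is pointwise null. On the other hand, (\ref{e:f}) and (\ref{e:g}) give, for every
$q\in P_{n_k}$,
\[ |\partial e_k(q)|=\Big|z^*_{b|n_k}(z^k)+\sum_{\tau\in(\ttt^b\cap\ttt_{n_k})\setminus A}w^k_\tau(q)\Big|
\geq2\ee-\mu_k(\ttt\setminus A)\geq\ee . \]
This contradicts Lemma \ref{l:jump}(iii).
\end{proof}


\section{Proof of Theorem \ref{t:main}}

The upper bounds are in Lemma \ref{l:upper}. By Facts \ref{f:hard} and \ref{f:borel}, it remains to make
suitable choices of $E$ and $(u_\tau)$. In this section $E$ will be a space $C(M)$ with $M$ compact
metrizable, so that $C([0,1],E)$ has (V) by Fact \ref{f:known}(i).

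\subsection{Properties (RDP) and (D) are $\PP^1_3$-hard}

Let $G\subseteq\ca$ be $\SG^1_2$. It is the projection on the first coordinate of a co-analytic set
$G'\subseteq[\ttt]$. Let $\nnn$ be the family given by Lemma \ref{l:code} for the analytic set
$[\ttt]\setminus G'$, and put
\[ E=C(\nnn), \qquad u_\tau(N)=\one_N(\tau). \]
\begin{claim} \label{c:three}
If $K\subseteq G$, then $X_K$ has \emph{(D)} and \emph{(SR)}. Otherwise $X_K$ fails \emph{(RDP)}.
\end{claim}
\begin{proof}
If $b\in K\setminus G$, then $\{b\}\times\ca$ is disjoint from $G'$, and so $\nnn$ exhausts it. Lemma
\ref{l:neg}(i) applies with $\fff=\nnn$, the required functionals being the point evaluations.

For the first assertion it suffices, by Lemma \ref{l:pos}, to check (C2) and (C3) for each $\beta\in G'$.
Let $L$ be the compact ordered space obtained from $[0,1]$ by splitting each point of $P$ into two. Then
$\reg(E)$ is naturally isometric to $C(L\times\nnn)$. Recall that $N\cap\widehat\beta$ is finite for every
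$N\in\nnn$.

Let $(g_k)$ be a block sequence along $\beta$. It is bounded, and for each $N\in\nnn$ the function
$g_k(\cdot)(N)$ vanishes identically for large $k$. Hence $(g_k)$ is weakly null. By Fact
\ref{f:known}(i) it is Right null, and (C2) holds.

Now let $v:P\to[-1,1]$. For each finite $I\subseteq\nn$ use (\ref{e:lift}) to choose $e_I$ in the unit
ball of $\reg(\rr)$ such that $\partial e_I$ equals $v$ on $\bigcup_{n\in I}P_n$ and vanishes elsewhere. Put
\[ g_m(r)(N)=e_{I(m,N)}(r), \quad\text{where}\quad I(m,N)=\{n\leq m:\beta|n\in N\}. \]
The set $I(m,N)$ is a locally constant function of $N$, so $g_m\in\reg(E)$. Moreover $\|g_m\|\leq1$, and
$g_m$ has the jumps required in (C3). For fixed $N$, the set $I(m,N)$ is eventually constant in $m$. Thus
$(g_m)$ converges pointwise on $L\times\nnn$, and so it is weakly Cauchy.
\end{proof}
Each of (D) and (SR) implies (RDP). Hence Claim \ref{c:three} shows that (RDP), (D) and (SR) are all
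$\PP^1_3$-hard. This proves part (i) of Theorem \ref{t:main}.

\subsection{Property (V) is $\PP^1_2$-hard}

Let $G\subseteq\ca$ be analytic. It is the projection of a $G_\delta$ set $G'\subseteq[\ttt]$. Write
$[\ttt]\setminus G'=\bigcup_jF_j$, where $F_1\subseteq F_2\subseteq\dots$ are compact. Let
\[ M=\{\one_A:A\text{ is an antichain of }\ttt\}\cup
\{2^{-j}\one_A:j\in\nn,\ A\subseteq\widehat{F_j}\}. \]
This is a compact subset of $[0,1]^\ttt$. Put $E=C(M)$ and $u_\tau(m)=m(\tau)$.
\begin{claim} \label{c:two}
If $K\subseteq G$, then $X_K$ has \emph{(V)}. Otherwise $X_K$ fails \emph{(RDP)}.
\end{claim}
\begin{proof}
Let $\fff$ consist of the antichains and of all subsets of the sets $\widehat{F_j}$. Every $F_j$ is
$\fff$-admissible, so $\fff$ exhausts $\{b\}\times\ca$ for each $b\notin G$. Multiples of point evaluations
satisfy the hypothesis of Lemma \ref{l:neg}(i). This gives the second assertion.

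For the first one we check (C1) for $\beta\in G'$. Let $(g_k)$ be a block sequence along $\beta$. Each
$\widehat{F_j}$ meets $\widehat\beta$ in a finite set. Passing to a subsequence, we may therefore assume
that $\beta|n\notin\widehat{F_k}$ for $n\in I_k$. For $r\in[0,1]$ and $m\in M$ we have
\[ |g_k(r)(m)|\leq\max_{n\in I_k}m(\beta|n). \]
If $m$ is the indicator of an antichain, the right-hand side is non-zero for at most one $k$. If
$m=2^{-j}\one_A$ with $A\subseteq\widehat{F_j}$, then it is zero for $k\geq j$ and at most $2^{-k}$ for
$k<j$. In both cases $\sum_k|g_k(r)(m)|\leq1$. Hence $(g_k)$ is wuC, and Lemma \ref{l:pos} applies.
\end{proof}
Part (ii) follows, and Theorem \ref{t:main} is proved.

\subsection{Proof of Corollary \ref{c:main}}

(i) The relation ``$Y$ is isomorphic to a quotient of $X$'' is analytic, since it asserts the existence of
an operator with a Borel property. The same goes for subspaces and for complemented subspaces (see
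\cite{Bo}). A description of the stated kind would therefore make (P) a $\PP^1_2$ class, contrary to
Theorem \ref{t:main}(i).

(ii) The set $G$ of constructible elements of $\ca$ is lightface $\Sigma^1_2$ (see \cite[Chapter 25]{Je}).
So in \S 6.1 we may choose $G'$ in such a way that the set $R$ in (\ref{e:R}) is recursive. The finite
members of $\nnn$ then form a recursive family, and they determine $\nnn$. Let $\mathfrak X=X_{\ca}$. By
Claim \ref{c:three}, the space $\mathfrak X$ has (P) if and only if $G=\ca$. This holds in G\"odel's
constructible universe and fails after a Cohen real is added.

Consider the vectors $(z,w,f,g)\in\mathfrak X$ of the following form. The vectors $z$ and $w$ are finitely
supported with rational entries. The functions $f$ and $g$ are finite sums of products $\varphi\cdot y$,
where $\varphi\in\reg(\rr)$ is piecewise affine with rational breakpoints and coefficients, and $y$ is a
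rational-valued function, on $\ca$ or on $\nnn$ respectively, of finitely many coordinates. These vectors
form a countable vector space over $\qq$. It contains a dense subset of $X_0$, and by (\ref{e:lift}) its
image in $Z\oplus W$ is dense. Hence it is dense in $\mathfrak X$. Conditions (\ref{e:f}) and (\ref{e:g}),
and the norm of such a vector, are decided by a finite computation involving $R$. So this countable normed
space is the same in all transitive models of ZFC. \qed


\section{Proof of Theorem \ref{t:sr}}

By Lemma \ref{l:upper} and \S 6.1, the class of sequentially Right spaces is $\PP^1_4$ and $\PP^1_3$-hard.
Assume now that all $\DL^1_2$ sets of reals are Lebesgue measurable. By the isomorphism theorem for measures
\cite[17.41]{Ke}, every $\DL^1_2$ subset of $\ca$ is then universally measurable.

Let $G\subseteq\ca$ be $\SG^1_3$. It is the projection of a $\PP^1_2$ set $G'\subseteq[\ttt]$. We shall choose
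$E$ and $(u_\tau)$ so that $X_K$ is sequentially Right if and only if $K\subseteq G$.

\subsection{The choice of $E$ and $(u_\tau)$}

By Kond\^o's uniformization theorem \cite[36.14]{Ke}, the $\SG^1_2$ set $[\ttt]\setminus G'$ is the domain of
a function $d$, with values in $\ca$, whose graph is co-analytic. Let $\fff$ consist of the antichains of
$\ttt$ and of all subsets of the sets $\widehat F$, where $F$ is the projection to $[\ttt]$ of a compact subset
of the graph of $d$. The family $\fff$ is hereditary.
\begin{claim} \label{c:F}
The following hold.
\begin{enumerate}
\item[(i)] $\fff$ is a $\SG^1_2$ subset of $2^\ttt$.
\item[(ii)] $A\cap\widehat\beta$ is finite whenever $A\in\fff$ and $\beta\in G'$.
\item[(iii)] $\fff$ exhausts $\{b\}\times\ca$ for every $b\notin G$.
\end{enumerate}
\end{claim}
\begin{proof}
The compact subsets of a co-analytic set form a co-analytic family, and (i) follows. Part (ii) holds because
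the sets $F$ above are compact and disjoint from $G'$.

Let $b\notin G$. The function $c\mapsto d(b,c)$ is defined on all of $\ca$. The preimage of a clopen set is
$\SG^1_2$, and so is its complement. By our hypothesis the function is universally measurable. Given $\mu$ and
$\ee$, Lusin's theorem yields a compact set $F\subseteq\{b\}\times\ca$ on which $d$ is continuous and such that
$\mu\big((\{b\}\times\ca)\setminus F\big)<\ee$. The graph of $d|_F$ is compact, so $F$ is $\fff$-admissible.
\end{proof}
Let $\Gamma$ be the tree with $\Lambda_n=2^{\ttt_n}\times\{0,1\}$, so that $[\Gamma]=2^\ttt\times\ca$. By Claim
\ref{c:F}(i), there is a co-analytic set $\Omega\subseteq[\Gamma]$ whose projection to $2^\ttt$ is $\fff$. Let
$\nnn$ be the adequate family on $\Gamma$ given by Lemma \ref{l:code} for $[\Gamma]\setminus\Omega$.

For $\tau\in\ttt_n$, let $\Gamma(\tau)$ be the set of nodes of $\Gamma_n$ whose last entry $(A_n,i)$ satisfies
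$\tau\in A_n$. Thus, for $\omega=(A,e)\in[\Gamma]$ and $\tau\in\ttt_n$,
\begin{equation} \label{e:read}
\omega|n\in\Gamma(\tau)\ \Leftrightarrow\ \tau\in A .
\end{equation}
We put
\[ E=Z_\nnn, \qquad u_\tau=\sum_{\gamma\in\Gamma(\tau)}z_\gamma . \]
The set $\Gamma(\tau)$ is an antichain, so $\|u_\tau\|=1$ by (\ref{e:c0}). The space $C([0,1],E)$ has (V) by Fact
\ref{f:known}(ii). Hence \S 5 applies.

\subsection{The space $X_K$ is sequentially Right if and only if $K\subseteq G$}

\begin{claim} \label{c:fourneg}
If $K\not\subseteq G$, then $X_K$ is not sequentially Right.
\end{claim}
\begin{proof}
Let $A\in\fff$. Choose $\omega=(A,e)\in\Omega$ and put $\phi_n=z^*_{\omega|n}\in E^*$. By (\ref{e:read}) we have
$\phi_n(u_\tau)=\one_A(\tau)$ for $\tau\in\ttt_n$. Every $N\in\nnn$ meets $\widehat\omega$ in a finite set, so
$(\phi_n)$ is weakly null by Lemma \ref{l:null}. Now apply Claim \ref{c:F}(iii) and Lemma \ref{l:neg}(ii).
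\end{proof}
\begin{claim} \label{c:fourpos}
Every $\beta\in G'$ satisfies \emph{(C2)}.
\end{claim}
\begin{proof}
Put $\Gamma^\beta=\bigcup_n\Gamma(\beta|n)$. A block sequence along $\beta$ has the form
\[ g_k=\sum_{\gamma\in\Gamma^\beta\cap\Gamma_{I_k}}\varphi_{|\gamma|}\,z_\gamma . \]
Suppose that it is not Right null. By the Eberlein--\v Smulian theorem, after passing to a subsequence there are
$\ee>0$ and a weakly convergent sequence $(\psi_k)$ in $\reg(E)^*$ with $|\psi_k(g_k)|\geq2\ee$. We shall find a
wuC sequence on which the $\psi_k$ remain large.

Let $\mu_k$ be the measure on $\Gamma^\beta\cap\Gamma_{I_k}$ which gives mass
$|\psi_k(\varphi_{|\gamma|}z_\gamma)|$ to $\gamma$. If signs are inserted in the sum defining $g_k$, then each value
of the resulting function is supported in a single level of $\Gamma$ and has coefficients in $[-1,1]$. By
(\ref{e:c0}) this function has norm at most one. Hence $\mu_k$ has total mass at most $\|\psi_k\|$, and we may
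assume that $(\mu_k)$ converges weak* to a measure $\mu$ on $[\Gamma]$.

Choose an $\nnn$-admissible set $F$, with associated sequence $(l_k)$, such that
$\mu\big([\Gamma]\setminus(\Omega\cup F)\big)<\ee/2$. The compact sets
\[ F_p=\{\omega\in[\Gamma]:\omega|n\notin\Gamma^\beta\text{ for all } n\geq p\} \]
increase with $p$. By (\ref{e:read}) and Claim \ref{c:F}(ii), they cover $\Omega$. Fix $p$ with
$\mu(\Omega\setminus F_p)<\ee/2$. Apply Lemma \ref{l:split} to $F\cup F_p$, and pass to a further subsequence so that
$\min I_k\geq\max\{l_k,p\}$. Then $\mu_k(\widehat{F_p})=0$. Therefore the set
\[ C_k=\Gamma^\beta\cap\Gamma_{I_k}\cap(\widehat F\cup B_k) \]
satisfies $\mu_k(\Gamma\setminus C_k)<\ee$. Putting $g_k'=\sum_{\gamma\in C_k}\varphi_{|\gamma|}z_\gamma$, we get
\begin{equation} \label{e:last}
|\psi_k(g_k')|\geq\ee\quad\text{for all } k.
\end{equation}

Fix $r\in[0,1]$. For each $k$ there is $n_k\in I_k$ such that $\varphi_n(r)=0$ for all $n\in I_k\setminus\{n_k\}$.
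The vectors $g_k'(r)$ have disjoint supports and coefficients in $[-1,1]$. Their supports lie in
\[ \bigcup_kF|n_k\ \cup\ \bigcup_k(B_k\cap\Gamma_{n_k}). \]
The first of these two sets belongs to $\nnn$ because $n_k\geq l_k$. The second belongs to $\nnn$ because it is an
antichain. By (\ref{e:c0}), every finite sum satisfies $\|\sum a_kg_k'(r)\|\leq2\max|a_k|$. As $r$ was arbitrary,
$(g_k')$ is wuC. It is therefore Right null, and this contradicts (\ref{e:last}).
\end{proof}
By Claim \ref{c:fourpos} and Lemma \ref{l:pos}, the space $X_K$ is sequentially Right whenever $K\subseteq G$. Claim
\ref{c:fourneg} gives the converse. Facts \ref{f:hard} and \ref{f:borel} now show that the class of sequentially Right
spaces is $\PP^1_4$-hard, and Theorem \ref{t:sr} is proved.


\end{document}
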